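\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Cc}{\mathcal C_0}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[A short proof of the hydrodynamic limit for independent RWRE]{A short proof of the hydrodynamic limit for independent, sub-ballistic random walks in a common random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
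Jara and Peterson proved a hydrodynamic limit for independent random walks in a common one-dimensional random environment, in the regime where the walks are transient with zero speed. The limiting density solves a transport equation driven by a stable subordinator. We give a short proof of their theorem under the same assumptions. The moments in time of the expected particle density are expressed by powers of the Green function of one walk. We find their limits directly from the explicit formula for that function, and conclude by the method of moments. The environment is never cut into traps, and the walks are never coupled with a trap model. Apart from textbook facts, the only input is Kesten's tail estimate for a random series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and significance of the proof}

We start informally, with a simple model in which the mechanism of the proof is visible. Place traps of depths $y_k$ at points $\cdots<x_0<x_1<\cdots$ of the line, and put $\s=\sum_k y_k\delta_{x_k}$. A particle waits at $x_k$ for an exponential time of mean $y_k$ and then moves to $x_{k+1}$. Its Green kernel is
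\begin{equation}\label{toy}
 \ind{x\le y}\,\s(dy).
\end{equation}
For a transient Markov process with semigroup $(P_t)$ and Green kernel $G$ one has $\int_0^\infty t^{m-1}P_t\,dt=(m-1)!\,G^m$. Thus every moment in time of the transition function of this particle is an integral of a product of copies of $\s$ over an ordered region.

Now take a random walk in a random environment (RWRE) on $\Z$ which is transient to the right. Its Green function is $p(x,y)g(y)$, where $p(x,y)$ is the probability of reaching $y$ from $x$ and $g(y)$ is the expected number of visits to $y$ starting from $y$. Since $p(x,y)=1$ for $x\le y$, this already resembles \eqref{toy}. In the sub-ballistic regime, three facts turn the resemblance into a limit theorem on the spatial scale $n$.
\begin{itemize}
 \item The measure with weights $g$, rescaled, converges to the measure of a stable subordinator.
 \item One may replace $p(x,y)$ by $0$ when $x-y>\delta n$.
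 \item One may replace $p(x,y)$ by $1$ when $0<x-y\le\delta n$ and $\delta$ is small.
\end{itemize}
The first takes about a page to prove, and the others take a few lines each. They give the limits of all space-time moments of the expected density of a system of independent walks, and the hydrodynamic limit follows.

The theorem so obtained is due to Jara and Peterson \cite{JP17}, and theirs is the only earlier proof that we know. It begins with a hydrodynamic limit for directed trap models, which is then carried to the RWRE by four successive couplings of particle systems. That route requires a decomposition of the environment at ladder locations and changes of both the initial condition and the law of the environment. It also draws on tail estimates, Poisson limits and hitting time couplings from \cite{PZ09,PS13,PS12,ESTZ13}. None of these steps or results is used here.

\subsection{Transient random walks in random environment}

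Given an environment $\w=\{\w_x\}_{x\in\Z}\in[0,1]^\Z$, let $P_\w^x$ be the law of the Markov chain $(X_j)_{j\ge0}$ which starts at $x$ and steps from $y$ to $y+1$ with probability $\w_y$, and to $y-1$ otherwise. The environment has law $P$. With $\rho_x=(1-\w_x)/\w_x$, the hypotheses of \cite{JP17} are as follows. They are in force throughout.

\begin{asm}\label{asmiid}
The variables $\w_x$ are i.i.d.\ under $P$.
\end{asm}
\begin{asm}\label{asmt}
$E_P[\log\rho_0]<0$.
\end{asm}
\begin{asm}\label{asmk}
$E_P[\rho_0^\kappa]=1$ for some $\kappa\in(0,1)$.
\end{asm}
\begin{asm}\label{asmnl}
The law of $\log\rho_0$ is non-lattice, and $E_P[\rho_0^\kappa\log\rho_0]<\infty$.
\end{asm}

The walk then tends to $+\infty$ almost surely, with zero speed \cite{Sol75}, and it needs time of order $n^{1/\kappa}$ to travel distance $n$ \cite{KKS75}. Put
\[
 \Pi_{i,j}=\rho_i\rho_{i+1}\cdots\rho_j \quad (\text{with }\Pi_{i,i-1}=1),\qquad R_i=\sum_{j\ge i}\Pi_{i,j}.
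\]
We will use the classical tail estimate for this series, which solves $R_0=\rho_0+\rho_0R_1$.

\begin{thm}[{Kesten \cite[Theorem 5]{Kes73}; see also \cite[Theorem 4.1]{Gol91}}]\label{th:kesten}
Under Assumptions \ref{asmiid}--\ref{asmnl} there is a constant $C_K\in(0,\infty)$ such that $t^\kappa P(R_0>t)\to C_K$ as $t\to\infty$.
\end{thm}

\subsection{The hydrodynamic limit for systems of RWRE}

Define
\begin{equation}\label{gdef}
 g(x)=g_\w(x)=\frac{1+R_{x+1}}{\w_x}=1+R_x+R_{x+1}.
\end{equation}
Fix a continuous function $u\ge0$ on $\R$ with compact support. Given $\w$, place a Poisson number of particles with mean $u(x/n)g(x)$ at each $x\in\Z$, independently, and let the particles perform independent walks in $\w$. Write $\chi_t(x)$ for the number of particles at $x$ after $\fl t$ steps. The law of the system given $\w$ is called quenched. Its average over $\w$ is denoted by $\mathbb P^{\mu_u^n}$.

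To describe the limit, let $W=\sum_k\delta_{(x_k,y_k)}$ be, under $\Pv$, a Poisson point process on $\R\times(0,\infty)$ with intensity $\lambda y^{-\kappa-1}\,dx\,dy$, where
\begin{equation}\label{lambda}
 \lambda=2^\kappa\kappa\,C_K\,E_P\big[(1+R_0)^\kappa-R_0^\kappa\big]\in(0,\infty).
\end{equation}
Put $\s_W=\sum_ky_k\delta_{x_k}$ and $\mathcal J_W=\{x_k\}_k$. We also write $\s_W(x)$ for the right continuous distribution function of this measure with $\s_W(0)=0$. It is a two-sided $\kappa$-stable subordinator.

\begin{thm}[Jara and Peterson \cite{JP17}]\label{th:main}
Under Assumptions \ref{asmiid}--\ref{asmnl}, for every continuous $\phi:\R_+\times\R\to\R$ with compact support,
\begin{equation}\label{hdl}
 \frac1{n^{1/\kappa}}\int_0^\infty\sum_x\chi_{tn^{1/\kappa}}(x)\,\phi(t,\tfrac xn)\,dt
 \ \Longrightarrow\ \int_0^\infty\!\!\int_\R u_W(t,x)\phi(t,x)\,\s_W(dx)\,dt
\end{equation}
in distribution, the left side under $\mathbb P^{\mu_u^n}$ and the right side under $\Pv$. The function $u_W$, defined in \eqref{uWdef} below, almost surely satisfies $u_W(0,\cdot)=u$ and, for all $x\in\mathcal J_W$,
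\begin{equation}\label{pde}
 -\frac{\partial}{\partial t}u_W(t,x)=
 \begin{cases}
 \displaystyle\lim_{h\to0^-}\frac{u_W(t,x+h)-u_W(t,x)}{\s_W(x+h)-\s_W(x)}&\text{if }t=0,\\[3mm]
 \displaystyle\lim_{h\to0}\frac{u_W(t,x+h)-u_W(t,x)}{\s_W(x+h)-\s_W(x)}&\text{if }t>0.
 \end{cases}
\end{equation}
\end{thm}

\begin{rem}
Several ingredients have earlier sources. The definition of $u_W$ comes from \cite{JP17}, and our proof of \eqref{pde} is a condensed version of the one given there. The Poisson variance bound and the use of Skorohod's representation also have counterparts in that paper. Dolgopyat and Goldsheid \cite{DG12} based their study of a single walk on $g$ and Theorem \ref{th:kesten}, and they controlled pairs of large values of $g$ by an independence property close to Lemma \ref{lem:green}(c). Stable limits for sums of the $g(x)$ or the $R_x$ are known \cite{GLP08,BJMW11,DG12}. We prove the version that we need by comparing the transforms of consecutive partial sums, an idea which is used in \cite{BJMW11} and goes back to Jakubowski. The products of Green functions in Section \ref{sec:proof} are those of Kac's moment formula \cite{FP99}. Reducing a hydrodynamic limit to the semigroup of one particle is also a familiar strategy; see for instance \cite{FJL09}. What we add is the observation that the moments in time suffice, together with their direct evaluation in Proposition \ref{pr:moments}.
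\end{rem}

The paper is arranged as follows. Section \ref{sec:uW} constructs $u_W$, computes its moments and proves \eqref{pde}. Section \ref{sec:env} gives the formula for the Green function and the stable limit for $g$. Section \ref{sec:proof} proves \eqref{hdl}.

\subsection{Notation and standard facts}

Throughout, $N=n^{1/\kappa}$, so that $N^\kappa=n$ and $n/N\to0$. We write $\Cc$ for the continuous functions on $\R$ with compact support, $\Cc^+$ for the nonnegative ones, $\|f\|$ for the supremum norm, and $\langle f,\nu\rangle=\int f\,d\nu$. Radon measures carry the vague topology. Constants $C$ may change from line to line but never depend on $n$. We use four textbook facts.
\begin{enumerate}
\item[(F1)] Random Radon measures on $\R$ satisfy $\nu_n\Rightarrow\nu$ if $E e^{-\langle f,\nu_n\rangle}\to Ee^{-\langle f,\nu\rangle}$ for all $f\in\Cc^+$ \cite[Theorem 16.16]{Kal02}.
\item[(F2)] Let random vectors satisfy $\xi_{n,\delta}\Rightarrow\xi_\delta$ as $n\to\infty$ and $\xi_\delta\Rightarrow\xi$ as $\delta\to0$. Suppose that $\lim_{\delta\to0}\limsup_nP(|\eta_n-\xi_{n,\delta}|>\e)=0$ for all $\e>0$. Then $\eta_n\Rightarrow\xi$ \cite[Theorem 4.28]{Kal02}.
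\item[(F3)] Let $\xi_n,\xi$ be random elements of Polish spaces, and let $F_n,F$ be measurable maps into one Polish space. If $F_n(\xi_n)\Rightarrow F(\xi)$, then there are copies of the $\xi_n$ and $\xi$ on a common probability space for which this convergence is almost sure \cite[Corollary 6.12]{Kal02}.
\item[(F4)] Let $\nu_n,\nu$ be finite measures on $\R^2$, with $\int e^{\e|z|}\,\nu(dz)<\infty$ for some $\e>0$. If all mixed moments of $\nu_n$, including the total mass, are finite and converge to those of $\nu$, then $\nu_n\to\nu$ weakly \cite[Theorems 29.4, 30.1 and 30.2]{Bil95}.
\end{enumerate}

\section{Directed traps and the function \texorpdfstring{$u_W(t,x)$}{uW(t,x)}}\label{sec:uW}

Almost surely the $x_k$ are distinct, and $\s_W$ is finite on bounded sets, positive on open intervals and infinite on half-lines. In this section we fix such a $W$. Let $\zeta_k$ be independent exponential variables of mean one, write $\Ev_W$ for expectation over them, and put $\tau=\sum_ky_k\zeta_k\delta_{x_k}$. Since $\Ev_W[\tau(A)]=\s_W(A)$ and $\Ev_W[e^{-\tau(A)}]\le(1+\s_W(A))^{-1}$, the measure $\tau$ almost surely has the three properties just listed for $\s_W$. Define the left-directed trap process and the function $u_W$ by
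\begin{equation}\label{uWdef}
 Z^*(t;x)=\inf\{z\le x:\tau((z,x])\le t\},\qquad u_W(t,x)=\Ev_W\big[u(Z^*(t;x))\big].
\end{equation}
As the inverse of a strictly monotone unbounded function, $Z^*(\cdot\,;x)$ is finite and continuous, and $Z^*(0;x)=x$. In particular $u_W(0,\cdot)=u$. The definition also gives
\begin{equation}\label{flow}
 Z^*\big(t+\tau((x,x']);x'\big)=Z^*(t;x),\qquad x<x',\ t\ge0.
\end{equation}

\subsection{Moments}

For $m\ge1$ and $f\in\Cc$ put
\[
 I^m(f)=\int_{z_0\le z_1\le\cdots\le z_m}u(z_0)f(z_m)\,\s_W(dz_0)\cdots\s_W(dz_m).
\]
If $u$ and $f$ vanish outside $[-L,L]$, then
\begin{equation}\label{Ibound}
 |I^m(f)|\le\|u\|\,\|f\|\,\s_W([-L,L])^{m+1}.
\end{equation}

\begin{lem}\label{lem:limitmoments}
For $m\ge1$ and $f\in\Cc$,
\[
 \int_0^\infty\!\!\int_\R\frac{t^{m-1}}{(m-1)!}\,f(x)\,u_W(t,x)\,\s_W(dx)\,dt=I^m(f).
\]
\end{lem}

\begin{proof}
For $x_k\le x$ we have $Z^*(t;x)=x_k$ whenever $\tau((x_k,x])\le t<\tau([x_k,x])$. These time intervals are disjoint, and they cover almost every $t\geq 0$ because $\tau$ is purely atomic and infinite on $(-\infty,x]$. Hence
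\begin{equation}\label{pathmoment}
 \int_0^\infty\frac{t^{m-1}}{(m-1)!}\,u(Z^*(t;x))\,dt=\sum_{k:\,x_k\le x}u(x_k)\,\frac{\tau([x_k,x])^m-\tau((x_k,x])^m}{m!}.
\end{equation}
For a bounded interval $A$, the multinomial theorem and $\Ev_W[\zeta_k^j]=j!$ give
\[
 \frac{\Ev_W[\tau(A)^m]}{m!}=\sum_{\sum m_k=m}\ \prod_{k}y_k^{m_k}=\s_W^{\otimes m}\big(\{z\in A^m:z_0\le\cdots\le z_{m-1}\}\big),
\]
where $k$ ranges over the indices with $x_k\in A$. So the expectation of the fraction on the right of \eqref{pathmoment} is the $\s_W^{\otimes m}$-measure of $\{x_k=z_0\le\cdots\le z_{m-1}\le x\}$. Take expectations in \eqref{pathmoment} and integrate against $f(x)\,\s_W(dx)$.
\end{proof}

\subsection{Differentiability}

\begin{prop}\label{pr:pde}
Equation \eqref{pde} holds for every $x\in\mathcal J_W$.
\end{prop}

\begin{proof}
Let $y=\s_W(\{x\})$ and $v(t)=u_W(t,x)$. The process $Z^\circ(t)=Z^*(t+\tau(\{x\});x)$ is continuous, and it depends only on the restriction of $\tau$ to $(-\infty,x)$. By \eqref{flow}, $Z^*(t;x-h)\to Z^\circ(t)$ as $h\to0^+$. Therefore $v^\circ(t)=\Ev_W[u(Z^\circ(t))]$ is continuous and equals $u_W(t,x-)$. Conditioning on the exponential variable $\tau(\{x\})$ gives
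\[
 v(t)=e^{-t/y}u(x)+\frac1y\int_0^te^{-(t-s)/y}v^\circ(s)\,ds .
\]
Thus $v$ is differentiable on $[0,\infty)$ and $-v'(t)=(v(t)-v^\circ(t))/y$. The right side is the limit in \eqref{pde} as $h\to0^-$.

For the limit from the right, fix $t>0$. For $h>0$ put $\tau_h=\tau((x,x+h])$ and $\s_h=\s_W((x,x+h])$. Then $\Ev_W[\tau_h]=\s_h$ and $\Ev_W[\tau_h^2]\le2\s_h^2$, and $\tau_h$ is independent of $Z^*(\cdot\,;x)$. By \eqref{flow}, $u_W(t,x+h)=\Ev_W[\xi_h]$, where $\xi_h=v(t-\tau_h)$ if $\tau_h\le t$ and $\xi_h=u(Z^*(t;x+h))$ otherwise. For each $\e>0$ there is a constant $C_\e$, not depending on $h$, such that
\[
 |\xi_h-v(t)+\tau_hv'(t)|\le\e\tau_h+C_\e\tau_h^2 .
\]
This follows from the differentiability of $v$ when $\tau_h$ is small, and from $|\xi_h|\le\|u\|$ otherwise. Take expectations, divide by $\s_h$, and let $h\to0^+$ and then $\e\to0$.
\end{proof}

\section{The Green function of the RWRE}\label{sec:env}

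Put $\alpha=\kappa/2$ and $r=E_P[\rho_0^\alpha]$. Since $E_P[\rho_0^{2\alpha}]=1$ and $\rho_0$ is not constant, $r<1$. The inequality $(\sum a_i)^\alpha\le\sum a_i^\alpha$ shows that, for any set $\Lambda$ of pairs $(i,j)$ with $j\ge i-1$,
\begin{equation}\label{frac}
 E_P\Big[\Big(\sum_{(i,j)\in\Lambda}\Pi_{i,j}\Big)^\alpha\Big]\le\sum_{(i,j)\in\Lambda}r^{j-i+1}.
\end{equation}

\subsection{An explicit formula}

Let
\[
 G(x,y)=\sum_{j\ge0}P_\w^x(X_j=y),\qquad p(x,y)=P_\w^x(X_j=y\text{ for some }j\ge0).
\]
Transience to the right gives $p(x,y)=1$ for $x\le y$. For $x>y$ the gambler's ruin formula gives $p(x,y)=(1+R_{y+1})^{-1}\sum_{j\ge x}\Pi_{y+1,j}$. Hence a walk started at $y$ never returns with probability $\w_y(1-p(y+1,y))=1/g(y)$, and for all $x,y\in\Z$,
\begin{equation}\label{Gform}
 G(x,y)=p(x,y)g(y)=\frac1{\w_y}\sum_{j\ge x\vee y}\Pi_{y+1,j}.
\end{equation}

\begin{lem}\label{lem:green}
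There is a constant $C$ for which the following hold.
\begin{enumerate}
 \item[(a)] $P(g(x)>t)\le Ct^{-\kappa}$ for all $x$ and all $t>0$.
 \item[(b)] $E_P[G(x,y)^\alpha]\le Cr^{(x-y)^+}$ for all $x,y$.
 \item[(c)] If $y<x$, then $g(x)$ and $g(y)(1-p(x,y))$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{gdef} and Theorem \ref{th:kesten}. Part (b) follows from \eqref{frac} and \eqref{Gform}, because $\Pi_{y+1,j}/\w_y=\Pi_{y+1,j}+\Pi_{y,j}$. For (c), \eqref{Gform} gives $g(y)(1-p(x,y))=\w_y^{-1}\sum_{j=y}^{x-1}\Pi_{y+1,j}$. This is a function of $\w_y,\dots,\w_{x-1}$, while $g(x)$ is a function of $\w_x,\w_{x+1},\dots$.
\end{proof}

\subsection{The stable limit}

Define the random measure
\[
 \s_n=\frac1N\sum_{x\in\Z}g(x)\,\delta_{x/n}.
\]

\begin{prop}\label{pr:stable}
$\s_n\Rightarrow\s_W$ as $n\to\infty$.
\end{prop}

\begin{proof}
Fix $f\in\Cc^+$. We have $\Ev[e^{-\langle f,\s_W\rangle}]=\exp(-\gamma\int f^\kappa)$ with $\gamma=\lambda\Gamma(1-\kappa)/\kappa$. Suppressing the dependence on $n$, put
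\[
 c_x=f(\tfrac xn)+f(\tfrac{x-1}n),\qquad a_x=E_P\Big[\exp\Big(-\frac1N\sum_{y<x}c_yR_y\Big)\Big].
\]
Then $a_x=1$ far to the left, and $a_x$ equals a constant $a_\infty$ far to the right. By \eqref{gdef}, $\langle f,\s_n\rangle=N^{-1}\sum_yc_yR_y+O(n/N)$. So by (F1) it suffices to show that $a_\infty\to\exp(-\gamma\int f^\kappa)$. Define $\e_x$ by
\begin{equation}\label{recursion}
 n(a_x-a_{x+1})=\gamma f(\tfrac xn)^\kappa a_x+\e_x ,
\end{equation}
and note that $\e_x=0$ if $c_x=0$. We claim that
\begin{equation}\label{claim}
 \sup_{n,x}|\e_x|<\infty,\qquad\text{and}\qquad\lim_{n\to\infty}\e_{\fl{ns}}=0\quad\text{for every }s\in\R.
\end{equation}
Granting this, iterate \eqref{recursion}. For large $n$ the factors below lie in $[0,1]$, so
\[
 \Big|a_\infty-\prod_x\Big(1-\frac\gamma nf(\tfrac xn)^\kappa\Big)\Big|\le\frac1n\sum_x|\e_x|=\int_\R|\e_{\fl{ns}}|\,ds\longrightarrow0.
\]
The product tends to $\exp(-\gamma\int f^\kappa)$, as required.

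To prove \eqref{claim}, note that Theorem \ref{th:kesten} and dominated convergence give, for $b\ge0$,
\[
 \psi_n(b):=nE_P\big[1-e^{-bR_0/N}\big]=\int_0^\infty e^{-v}\,nP(bR_0>vN)\,dv\longrightarrow C_K\Gamma(1-\kappa)b^\kappa .
\]
Each $\psi_n$ is increasing and subadditive. By monotonicity the convergence is locally uniform on $[0,\infty)$.

Shift the environment so that $x$ becomes the origin. This gives $a_x=E_P[e^{-S/N}]$ and $a_{x+1}=E_P[e^{-(S+c_xR_0)/N}]$, where $S=\sum_{y<0}c_{x+y}R_y$. For $k\ge0$ put
\[
 A_k=\sum_{y\le j<-k}c_{x+y}\Pi_{y,j},\qquad B=\sum_{y<0}c_{x+y}\Pi_{y,-1},
\]
the first sum being over both $y$ and $j$. Then $S=A_0+BR_0$, and $R_0$ is independent of $(A_0,B)$. Integrating out $R_0$ yields
\begin{equation}\label{increment}
 n(a_x-a_{x+1})=E_P\Big[e^{-A_0/N}\big\{\psi_n(B+c_x)-\psi_n(B)\big\}\Big].
\end{equation}
The expression in braces lies between $0$ and $\sup_n\psi_n(2\|f\|)<\infty$, which proves the first half of \eqref{claim}.

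Now take $x=\fl{ns}$ and let $n\to\infty$. Then $c_x\to2f(s)$ and $B\to2f(s)R'$ almost surely, where $R'=\sum_{y<0}\Pi_{y,-1}$ has the law of $R_0$. So the expression in braces converges boundedly to
\[
 D=C_K\Gamma(1-\kappa)(2f(s))^\kappa\big((1+R')^\kappa-(R')^\kappa\big),
\]
and $E_P[D]=\gamma f(s)^\kappa$ by \eqref{lambda}. For fixed $k$,
\[
 0\le A_0-A_k\le S-A_k\le2\|f\|\sum_{y<0}\ \sum_{j\ge y\vee(-k)}\Pi_{y,j}.
\]
The last series does not depend on $n$, and it is almost surely finite by \eqref{frac}. We may therefore replace both $A_0$ in \eqref{increment} and $S$ in $a_x=E_P[e^{-S/N}]$ by $A_k$, at a cost of $o(1)$. This gives
\[
 \e_{\fl{ns}}=E_P\big[e^{-A_k/N}(D-E_P[D])\big]+o(1).
\]
The variable $D_k=E_P[D\mid\w_{-k},\dots,\w_{-1}]$ is independent of $A_k$ and has mean $E_P[D]$. Hence $\limsup_n|\e_{\fl{ns}}|\le E_P|D-D_k|$, and this tends to $0$ as $k\to\infty$ by martingale convergence.
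\end{proof}

\begin{rem}
The constant can be checked against the literature, although the proof does not need this. Goldie's formula for $C_K$ \cite[Theorem 4.1]{Gol91} turns \eqref{lambda} into $\lambda=2^\kappa\kappa^2C_K^2E_P[\rho_0^\kappa\log\rho_0]$. After averaging over $W$, the crossing time $\tau((0,1])$ has Laplace transform $s\mapsto\exp(-\lambda\pi s^\kappa/\sin\pi\kappa)$. This is the limit law of the rescaled hitting times found by Enriquez, Sabot and Zindy \cite[Theorem 1]{ESZ09}.
\end{rem}

\section{Proof of the hydrodynamic limit}\label{sec:proof}

For $m\ge1$ and a sequence $z=(z_0,\dots,z_m)\in\Z^{m+1}$, define its weight and its largest backward step by
\[
 w(z)=g(z_0)\prod_{i=1}^mG(z_{i-1},z_i),\qquad d(z)=\max_{1\le i\le m}(z_{i-1}-z_i)^+ .
\]
Since $z_0-m\,d(z)\le z_i\le z_m+m\,d(z)$ for every $i$,
\begin{equation}\label{confine}
 \max_i|z_i|\le\max(|z_0|,|z_m|)+m\,d(z).
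\end{equation}
The discrete counterpart of $I^m(f)$ is
\[
 I_n^m(f)=\frac1{N^{m+1}}\sum_{z\in\Z^{m+1}}u(\tfrac{z_0}n)\,w(z)\,f(\tfrac{z_m}n)
 =\frac1{N^{m+1}}\sum_{x,y}u(\tfrac xn)\,g(x)\,G^m(x,y)\,f(\tfrac yn),
\]
where $G^m$ is the $m$-th matrix power of $G$.

\begin{prop}\label{pr:moments}
For $m\ge1$ and $f\in\Cc$, the series $I_n^m(f)$ almost surely converges absolutely, and $I_n^m(f)\Rightarrow I^m(f)$ as $n\to\infty$. The convergence holds jointly for any finite set of pairs $(m,f)$.
\end{prop}

We first estimate the effect of backward steps, then prove the proposition, and finally deduce Theorem \ref{th:main}.

\subsection{The error from backward steps}

The first lemma discards long backward steps.

\begin{lem}\label{lem:long}
Fix $m\ge1$ and $L,\delta>0$. Let $U_{n,\delta}$ be the sum of $w(z)$ over all $z\in\Z^{m+1}$ with $|z_0|,|z_m|\le Ln$ and $d(z)>\delta n$. Then $U_{n,\delta}$ is almost surely finite, and $U_{n,\delta}\to0$ in probability as $n\to\infty$.
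\end{lem}

\begin{proof}
Let $\beta=\alpha/(m+1)$. Since $g(z_0)=G(z_0,z_0)$, H\"older's inequality and Lemma \ref{lem:green}(b) give $E_P[w(z)^\beta]\le Cr^{d(z)/(m+1)}$. By \eqref{confine}, for $d>\delta n$ the sum has at most $(2Ln+2md+1)^{m+1}\le Cd^{m+1}$ terms with $d(z)=d$. As $\beta<1$,
\[
 E_P[U_{n,\delta}^\beta]\le C\sum_{d>\delta n}d^{m+1}r^{d/(m+1)},
\]
which is finite and tends to $0$.
\end{proof}

The second lemma says that short backward steps may be given probability one. Informally, an atom of $\s_W$ comes from a single trap, and not from two nearby traps visited in succession. Proposition \ref{pr:stable} alone cannot tell these situations apart.

\begin{lem}\label{lem:short}
Fix $K>0$ and let
\[
 V_{n,\delta}=\frac1{N^2}\sum_{\substack{|x|,|y|\le Kn\\0<x-y\le\delta n}}g(x)\,g(y)\,(1-p(x,y)).
\]
Then $\lim_{\delta\to0}\sup_nP(V_{n,\delta}>\e)=0$ for every $\e>0$.
\end{lem}

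\begin{proof}
Let $A>0$. By Lemma \ref{lem:green}(a) and $N^\kappa=n$,
\[
 P\Big(\max_{|x|\le Kn}g(x)>AN\Big)\le CA^{-\kappa},\qquad E_P[g(0)\wedge AN]\le CA^{1-\kappa}\frac Nn .
\]
Outside the event on the left, the factors $g(x)$ and $g(y)(1-p(x,y))$ can both be truncated at $AN$ without changing $V_{n,\delta}$. They are independent by Lemma \ref{lem:green}(c), and the second is at most $g(y)$. So each truncated product has mean at most $CA^{2-2\kappa}N^2/n^2$. There are at most $C\delta n^2$ terms, and Markov's inequality gives
\[
 P(V_{n,\delta}>\e)\le CA^{-\kappa}+C\e^{-1}\delta A^{2-2\kappa},
\]
with $C$ independent of $A$ and $\delta$. Let $\delta\to0$ and then $A\to\infty$.
\end{proof}

\subsection{Convergence of the moments}

\begin{proof}[Proof of Proposition \ref{pr:moments}]
Let $u$ and $f$ vanish outside $[-L,L]$, put $K=L+m$, and let $0<\delta<1/2$. Absolute convergence follows from Lemma \ref{lem:long}, because by \eqref{confine} only finitely many nonzero terms have $d(z)\le\delta n$.

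Choose a continuous $h_\delta:\R\to[0,1]$ equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. For $z\in\R^{m+1}$ and a Radon measure $\nu$ on $\R$, put
\[
 H_\delta(z)=\prod_{i=1}^mh_\delta(z_{i-1}-z_i),\qquad J_\delta(\nu)=\int u(z_0)H_\delta(z)f(z_m)\,\nu^{\otimes(m+1)}(dz).
\]
The integrand is continuous and, as in \eqref{confine}, vanishes outside $[-K,K]^{m+1}$. So $J_\delta$ is vaguely continuous, and $J_\delta(\s_n)\Rightarrow J_\delta(\s_W)$ by Proposition \ref{pr:stable}. As $\delta\to0$, $H_\delta$ converges pointwise to the indicator of $\{z_0\le\cdots\le z_m\}$. Hence $J_\delta(\s_W)\to I^m(f)$ almost surely, by dominated convergence.

It remains to compare $I_n^m(f)$ with $J_\delta(\s_n)$. With $q(z)=\prod_{i=1}^mp(z_{i-1},z_i)$, formula \eqref{Gform} gives $w(z)=q(z)\prod_{i=0}^mg(z_i)$, so
\[
 I_n^m(f)-J_\delta(\s_n)=\sum_{z\in\Z^{m+1}}u(\tfrac{z_0}n)f(\tfrac{z_m}n)\big(q(z)-H_\delta(\tfrac zn)\big)\prod_{i=0}^m\frac{g(z_i)}N .
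\]
For $q,H\in[0,1]$ we have $|q-H|\le q(1-H)+H(1-q)$. Therefore
\[
 \big|q(z)-H_\delta(\tfrac zn)\big|\le q(z)\ind{d(z)>\delta n}+\ind{d(z)\le2\delta n}\sum_{i=1}^m\big(1-p(z_{i-1},z_i)\big).
\]
If $|z_0|,|z_m|\le Ln$ and $d(z)\le2\delta n$, then all $|z_i|\le Kn$. Also, $1-p(z_{i-1},z_i)$ vanishes unless $z_{i-1}>z_i$. Summing over $z$, we obtain
\[
 |I_n^m(f)-J_\delta(\s_n)|\le\|u\|\,\|f\|\Big(U_{n,\delta}+m\,\s_n([-K,K])^{m-1}\,V_{n,2\delta}\Big).
\]
The variables $\s_n([-K,K])$ are tight by Proposition \ref{pr:stable}. Lemmas \ref{lem:long} and \ref{lem:short} thus verify the remaining hypothesis of (F2), and $I_n^m(f)\Rightarrow I^m(f)$. For finitely many pairs $(m,f)$ the corresponding $J_\delta(\s_n)$ are continuous functions of the same measure $\s_n$. They converge jointly, so (F2) gives joint convergence as well.
\end{proof}

\subsection{Convergence of the particle system}

\begin{proof}[Proof of Theorem \ref{th:main}]
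The assertions about $u_W$ were proved in Section \ref{sec:uW}, so only \eqref{hdl} remains. Let $Y_n$ be its left side, and let $\phi$ vanish outside $[0,T]\times[-L,L]$. Define measures $M$ and $M_n$ on $\R_+\times\R$ by $M(dt\,dx)=u_W(t,x)\,\s_W(dx)\,dt$ and
\[
 \langle F,M_n\rangle=\frac1N\sum_{x,y}u(\tfrac xn)\,g(x)\int_0^\infty P_\w^x(X_{\fl{tN}}=y)\,F(t,\tfrac yn)\,dt .
\]
Given $\w$, the variable $Y_n$ is a compound Poisson sum with one term for each particle, and its mean is $\langle\phi,M_n\rangle$. The expected number of terms is $N\langle u,\s_n\rangle$, and each term has absolute value at most $T\|\phi\|/N$. So the quenched variance of $Y_n$ is at most $T^2\|\phi\|^2\langle u,\s_n\rangle/N$, which tends to $0$ in probability by Proposition \ref{pr:stable}. By Chebyshev's inequality given $\w$, we get $Y_n-\langle\phi,M_n\rangle\to0$ in $\mathbb P^{\mu_u^n}$-probability. It therefore suffices to prove
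\begin{equation}\label{meanlimit}
 \langle\phi,M_n\rangle\Longrightarrow\langle\phi,M\rangle .
\end{equation}

We compute the moments of $M_n$. Counting the ways to write $j$ as an ordered sum of $i$ nonnegative integers gives
\[
 G^i(x,y)=\sum_{j\ge0}\binom{j+i-1}{i-1}P_\w^x(X_j=y).
\]
The binomial coefficient is a polynomial in $j$ with leading term $j^{i-1}/(i-1)!$. Hence there are constants $b_{m,i}$, with $b_{m,m}=1$, such that
\[
 \int_{j/N}^{(j+1)/N}\frac{t^{m-1}}{(m-1)!}\,dt=\frac{(j+1)^m-j^m}{m!\,N^m}=\frac1{N^m}\sum_{i=1}^mb_{m,i}\binom{j+i-1}{i-1}.
\]
It follows that, for $m\ge1$ and $f\in\Cc$,
\begin{equation}\label{Mnmoments}
 \int\frac{t^{m-1}}{(m-1)!}\,f(x)\,M_n(dt\,dx)=I_n^m(f)+\sum_{i=1}^{m-1}\frac{b_{m,i}}{N^{m-i}}\,I_n^i(f).
\end{equation}

Choose $\theta\in\Cc^+$ equal to $1$ on $[-L,L]$, and put $f_\ell(x)=x^\ell\theta(x)$. By Proposition \ref{pr:moments}, the array $(I_n^m(f_\ell))_{m\ge1,\ell\ge0}$ converges in distribution to $(I^m(f_\ell))_{m\ge1,\ell\ge0}$ in the product topology. By (F3) we can realize $W$, and for each $n$ an environment with law $P$, on one probability space so that this convergence is almost sure.

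On that space, \eqref{Mnmoments} and Lemma \ref{lem:limitmoments} show that almost surely every mixed moment of $\theta(x)M_n(dt\,dx)$ converges to the corresponding moment of $\theta(x)M(dt\,dx)$. The latter measure has bounded support in $x$. It also satisfies
\[
 \int e^{\e t}\,\theta(x)\,M(dt\,dx)=\sum_{m\ge1}\e^{m-1}I^m(\theta)<\infty
\]
for some $\e=\e(W)>0$, by \eqref{Ibound}. So (F4) gives $\theta M_n\to\theta M$ weakly, almost surely. Since $\phi=\phi\theta$, we conclude that $\langle\phi,M_n\rangle\to\langle\phi,M\rangle$ almost surely on this space. This proves \eqref{meanlimit}.
\end{proof}

\end{document}
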